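\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Xt}{{\widetilde{X}}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pd}{\partial}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title[RDP del Pezzo surfaces with global vector fields]{A direct classification of RDP del Pezzo surfaces\\ with global vector fields}
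\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin and Stadlmayr determined the RDP del Pezzo surfaces in odd characteristic whose automorphism scheme is larger than that of their minimal resolution. We give a short proof of their result which does not use the classification of weak del Pezzo surfaces with global vector fields. Equivariance follows from a local statement: infinitesimal automorphisms lift to the resolution of every $F$-pure rational double point whose determinant is prime to the characteristic. The non-equivariant surfaces are then found directly, without computing any automorphism scheme. We also correct a misplaced parameter in one of the original families.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p\geq 0$. Let $X$ be an RDP del Pezzo surface over $k$, that is, a projective surface with at worst rational double points (RDPs) and with $-K_X$ ample. Its minimal resolution $\pi\colon\Xt\to X$ induces a closed immersion $\Aut_\Xt\hookrightarrow\Aut_X$ which is bijective on $k$-points. One calls $X$ \emph{equivariant} if this is an isomorphism. Only a non-reduced $\Aut_X$ can prevent this, so it always holds if $p=0$.

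In \cite{MS1}, Martin and Stadlmayr classified the weak del Pezzo surfaces with global vector fields. In \cite[Theorems 1.1 and 1.2]{MS2}, they extended the classification to RDP del Pezzo surfaces for $p\neq2$ by finding the non-equivariant ones. This has since been applied to rational genus one fibrations \cite{St}. The purpose of this article is to give a simpler proof of both theorems of \cite{MS2}.

Call an RDP \emph{good} if $p=0$, or if it is $F$-pure and $p$ does not divide the determinant of the intersection matrix of its exceptional curves. Otherwise, call it \emph{bad}. An RDP on $X$ has rank at most $8$, and the bad RDPs in this range are exactly those singled out in \cite{MS2} (see Section \ref{sec:prelim}):
\begin{equation}\label{eq:bad}
\begin{array}{ll}
p=7: & A_6,\\
p=5: & A_4,\ E_8^0,\\
p=3: & A_2,\ A_5,\ A_8,\ E_6^0,\ E_6^1,\ E_7^0,\ E_8^0,\ E_8^1,\\
p=2: & A_1,\ A_3,\ A_5,\ A_7,\ D_n^r,\ E_6^0,\ E_7^0,\dots,E_7^3,\ E_8^0,\dots,E_8^3.
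\end{array}
\end{equation}

\begin{Theorem}\label{thm:A}
Let $X$ be an RDP del Pezzo surface without bad RDPs, in any characteristic. Then $\Aut_X=\Aut_\Xt$, and hence $H^0(X,T_X)=H^0(\Xt,T_\Xt)$. In particular, $X$ has a non-zero global vector field exactly when $\Xt$ has one, that is, when $\Xt$ is listed in \cite{MS1}.
\end{Theorem}

The proof in \cite{MS2} lifts vector fields by a theorem of Hirokado \cite{Hi}, reads off from \cite{MS1} that $\Aut_\Xt$ is smooth with three exceptions, and treats these by calculation. We lift infinitesimal automorphisms one order at a time instead. The obstructions lie in a space dual to $R^1\pi_*\Omega^1_\Xt(\log E)$, where $E$ is the exceptional divisor, and the Cartier operator shows that this space is zero. The argument has no case distinctions and applies to every projective surface with good RDPs (Theorem \ref{thm:lift}).

\begin{Theorem}\label{thm:B}
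Let $X$ be an RDP del Pezzo surface in characteristic $p\neq2$. The following are equivalent:
\begin{enumerate}
\item $X$ contains a bad RDP and $H^0(X,T_X)\neq0$.
\item $X$ occurs in Tables \ref{tab:high}--\ref{tab:d1}. These comprise $2$ surfaces for $p=7$, $9$ surfaces for $p=5$, and $56$ families for $p=3$.
\item $h^0(X,T_X)>h^0(\Xt,T_\Xt)$.
\item $\Aut_X\neq\Aut_\Xt$.
\end{enumerate}
\end{Theorem}

Most of the proof in \cite{MS2} is a descending induction on the degree $d=K_X^2$. It requires Dynkin's tables, a criterion for the existence of suitable $(-1)$-curves, the automorphism schemes and their stabilizers at each step, earlier classifications of cubic and rational elliptic surfaces, and again \cite{MS1}. We need none of these. For $d\geq4$ we use one plane model of $\Xt$, and for $d=3$ we project from the bad point. For $d\leq2$, a vector field imposes a congruence on the monomials of the equation, apart from one explicit family of quartics. The strict inequality in (3) comes from a vector field which moves a singular point, either on $X$ or after one blow-up. The groups $\Aut_X^0$, which \cite{MS2} also computes, are not part of the two theorems and we do not recompute them.

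Several ingredients are due to others. The vanishing in Proposition \ref{prop:van} is dual to results of Wahl \cite[Theorem C]{Wa1} and Hirokado \cite{Hi}. Our proof of it combines Kawakami's Steenbrink-type vanishing \cite{Ka1}, obtained as in \cite{Ka2} from the nilpotence of the inverse Cartier operator, with the residue argument of Graf \cite[Section 8]{Gr1}. Theorem \ref{thm:lift} is obstruction theory in the spirit of \cite{Wa2}. The analysis of double points on cubics follows Bruce and Wall \cite{BW}, and the choice of plane models goes back to Demazure \cite{De}. Finally, for $p=3$ and $d\leq2$, Martin and Stadlmayr already start from normal forms of $p$-closed vector fields. Section \ref{sec:3} is a shortened version of their calculation, and Section \ref{sec:57} applies the same idea to $p=5,7$.

\begin{Remark}\label{rem:corr}
Our tables describe the same surfaces as those of \cite{MS2}, with one correction to the arXiv version. Let $p=3$ and $c\gamma\neq0$. The surface
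\[
y^2=x^3+stx^2+cs^6+\gamma s^3t^3
\]
has singularities $A_2+D_4$ and carries the vector field $s\pd_s-t\pd_t$. Its anti-canonical pencil has $j=-t^3/(cs^3+\gamma t^3)$, with value $-1/\gamma$ at the member through the $D_4$-point. So $\gamma$ is an invariant of the surface, whereas $c$ can be scaled to $1$. The first row of \cite[Table 9]{MS2} has $(c,\gamma)=(a^3,1)$ and should have $(c,\gamma)=(1,a^3)$. The number of families is unaffected.
\end{Remark}

\section{Preliminaries on RDP del Pezzo surfaces}\label{sec:prelim}

In this section, we collect the standard facts that we use (see \cite{De} and \cite{HW}). Let $X$ be an RDP del Pezzo surface of degree $d$.

\begin{itemize}
\item The negative curves on $\Xt$ are $(-1)$-curves and $(-2)$-curves, and $\pi$ contracts exactly the latter. The ranks of the RDPs of $X$ add up to at most $r:=9-d$.
\item If $d\geq7$, then $X$ has at worst one $A_1$-point. If $d\leq6$, then $\Xt$ is a blow-up of $\bbP^2$ in $r$ possibly infinitely near points, which gives the usual basis $e_0,\dots,e_r$ of $\Pic(\Xt)$. The $(-2)$-vectors in $K_\Xt^\perp$ form a root system with simple roots
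\[
\alpha_0=e_0-e_1-e_2-e_3,\qquad \alpha_i=e_i-e_{i+1}\quad(0<i<r).
\]
For $d=6,5,4$, it has type $A_2+A_1$, $A_4$, $D_5$, respectively.
\item Let $p\neq2$ and $d\leq3$. The anti-canonical ring presents $X$ as
\[
\begin{array}{ll}
\{F(x,y,z,w)=0\}\subseteq\bbP^3 & \text{if } d=3,\\
\{w^2=F(x,y,z)\}\subseteq\bbP(1,1,1,2) & \text{if } d=2,\\
\{y^2=F(s,t,x)\}\subseteq\bbP(1,1,2,3) & \text{if } d=1,
\end{array}
\]
where $F$ has degree $3$, $4$, $6$, respectively, and is monic in $x$ in the last case. For $d\leq 2$, the polynomial $F$ is reduced and involves all three variables, since $X$ has only RDPs.
\end{itemize}

We name RDPs as in Artin's list \cite{Ar}. Recall that $X$ is \emph{$F$-pure} at a point if the Frobenius map $\cO_X\to\Fr_*\cO_X$ splits there. By Fedder's criterion, a hypersurface singularity $f(x,y,z)=0$ is $F$-pure if and only if $f^{p-1}\notin(x^p,y^p,z^p)$. Applied to Artin's equations (see \cite[Appendix A]{Gr2}), it shows that the RDPs which are not $F$-pure are $E_8^0$ for $p=5$; $E_6^0,E_7^0,E_8^0,E_8^1$ for $p=3$; and $E_6^0,E_8^0,\dots,E_8^3$ together with some of the $D_n^r$ and $E_7^r$ for $p=2$. The determinants of $A_n,D_n,E_6,E_7,E_8$ are $n+1,4,3,2,1$ up to sign. This gives \eqref{eq:bad}.

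\section{Vector fields on anti-canonical models}

In this section, $p$ is an odd prime and $d\leq3$. We translate the existence of a vector field into a condition on $F$.

A non-zero vector field on $X$ acts on the anti-canonical ring by the Lie derivative. So it is induced by a degree-preserving derivation $D$ of the ambient polynomial ring which multiplies the equation of $X$ by a scalar $\lambda$ and is not a multiple of the Euler derivation. Conversely, every such $D$ induces a vector field.

\begin{Proposition}\label{prop:normal}
Assume that $d\leq2$ and $H^0(X,T_X)\neq0$. In suitable coordinates, the following hold.
\begin{enumerate}
\item If $d=1$, then $F$ is killed by $is\pd_s+jt\pd_t$ for some non-zero $(i,j)\in\bbF_p^2$. If $p\geq5$, then moreover $F$ has no $x^2$-term.
\item If $d=2$, then one of the following holds:
\begin{enumerate}
\item[(a)] There are weights in $\bbF_p$ for $x,y,z$, not all equal, for which all monomials of $F$ have the same weight.
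\item[(b)] With $q=y^2-2xz$, we have $F=aq^2+bqz^2+cz^4$ if $p\geq5$, and $F=aq^2+bqz^2+z\ell^3$ for a linear form $\ell$ if $p=3$.
\end{enumerate}
\end{enumerate}
\end{Proposition}

\begin{proof}
Write the equation as $v^2=F$. From $D(v^2-F)=\lambda(v^2-F)$ we get $2Dv=\lambda v$ and $DF=\lambda F$. Subtracting a multiple of the Euler derivation, we arrange $\lambda=0$ if $d=2$, and $Dx\in k[s,t]$ if $d=1$. In the latter case, the coefficient of $x^3$ gives $\lambda=0$ as well. These conditions hold on the whole span of $D,D^p,D^{p^2},\dots$. On this span the $p$-th power map is $p$-linear, so it kills or fixes a non-zero vector. We may thus assume that $DF=0$ and $D^p\in\{0,D\}$. If $D^p=D$, then $D$ is diagonalizable with eigenvalues in $\bbF_p$.

\underline{If $d=1$}, write $D=\delta+g\pd_x$, where $\delta$ is a linear derivation of $k[s,t]$ and $g$ is a quadratic form. If $\delta=0$, then $\pd_xF=0$, so $p=3$ and $F-x^3\in k[s,t]$, and $(i,j)=(1,1)$ works. Otherwise, we may assume that $\delta$ is diagonal over $\bbF_p$ or equal to $s\pd_t$. Since $s\pd_t$ and $t\pd_t$ have the same kernel, it suffices to achieve $g=0$. For $p\geq5$, complete the cube; then the coefficient of $x^2$ in $DF$ is $3g$. For $p=3$, we have $D^3x=\delta^2g$. So either $g=\delta^2g$, or $\delta=s\pd_t$ and $\delta^2g=0$, which means that $s$ divides $g$. In both cases $g=\delta h$ for a quadratic form $h$, and we replace $x$ by $x-h$.

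\underline{If $d=2$}, then $D$ is conjugate to a diagonal derivation over $\bbF_p$, to $y\pd_z$, or to $y\pd_x+z\pd_y$. The first two give (a), as $y\pd_z$ and $z\pd_z$ have the same kernel. In the third case, set $z=1$. Then $D=\pd_y$ in the coordinates $(q,y)$, so $F\in k[q,y^p]$. Give $x$ and $y$ the weights $2$ and $1$. The weighted components of $F$ lie in $k[q,y^p]$ and have weight $m\leq8$, and for $m\geq5$ they do not contain $y^m$. Every $q^jy^{pi}$ of weight $m$ does contain $y^m$. For $5\leq m\leq8$ there is at most one such product, unless $p=3$ and $m\in\{6,8\}$. In these two cases, cancelling $y^m$ leaves $q^3-y^6=x^3$ and $qx^3$, and the latter has degree $5$. Hence $F$ is a combination of $1,q,q^2$ and, if $p=3$, of $y^3$ and $x^3$. This is (b).
\end{proof}

\section{On lifting to the minimal resolution}

In this section, $p>0$ and $X$ is any projective surface with at worst RDPs. We write $E=\sum C_i$ for the reduced exceptional divisor of $\pi$, and $\Omega^1=\Omega^1_\Xt$. Since $T_X$ is reflexive, $H^0(X,T_X)$ is the space of vector fields on $\Xt\setminus E$. We first record how to recognize those that do not extend to $\Xt$.

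\begin{Lemma}\label{lem:move}
Let $\theta$ be a vector field on $X$ and let $P\in X$ be a singular point. Then $\theta$ does not lift to $\Xt$ in either of the following cases:
\begin{enumerate}
\item $\theta$ \emph{moves} $P$, that is, $\theta(\fm_P)\not\subseteq\fm_P$.
\item $P$ is the origin of a chart $w^2=(u+v)^3+g(u,v)$ with $g\in(u,v)^4$, we have $\theta u=u$ and $\theta v=-v$, and $p=3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A vector field on $\Xt$ is tangent to every $C_i$, because the normal bundle of $C_i$ has negative degree. So it preserves $\fm_P$, which proves (1). In Case (2), the blow-up of $P$ again has only RDPs and has minimal resolution $\Xt$. In the chart $\xi=v/u$, $\eta=w/u$, its equation is $\eta^2=u(1+\xi)^3+u^2g_1(u,\xi)$. It is singular at $u=\eta=1+\xi=0$, where $\theta\xi=-2\xi$ does not vanish. Now apply (1).
\end{proof}

\begin{Proposition}\label{prop:van}
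If all singularities of $X$ are good, then $R^1\pi_*\Omega^1(\log E)=0$.
\end{Proposition}

\begin{proof}
Replace $X$ by a small affine neighborhood of a singular point $P$. Then $\omega_\Xt=\pi^*\omega_X\cong\cO_\Xt$ and $H^1(\cO_\Xt)=0$. The fibers of $\pi$ have dimension at most $1$, so $H^1$ is right exact on coherent sheaves. The module $H:=H^1(\Omega^1)$ has finite length and is supported at $P$.

Let $Z^1$ be the sheaf of closed $1$-forms and $B^i$ the sheaf of exact $i$-forms, regarded as coherent sheaves via Frobenius. The Cartier operator $\cC$ (see \cite[Theorem 9.14]{EV}) gives exact sequences
\begin{gather*}
0\to B^1\to Z^1\xrightarrow{\cC}\Omega^1\to0,\qquad
0\to Z^1\xrightarrow{\iota}\Fr_*\Omega^1\to B^2\to0,\\
0\to B^2\to\Fr_*\omega_\Xt\xrightarrow{\cC}\omega_\Xt\to0.
\end{gather*}
As $B^1$ is a quotient of $\Fr_*\cO_\Xt$, we have $H^1(B^1)=0$. So $\cC\colon H^1(Z^1)\to H$ is bijective. On $H^0(\omega_\Xt)=H^0(\omega_X)$, the operator $\cC$ is the $\omega_X$-dual of the split injection $\cO_X\to\Fr_*\cO_X$, hence surjective. So $H^1(B^2)=0$, and $\iota\colon H^1(Z^1)\to H$ is surjective. Thus $\varphi:=\iota\circ\cC^{-1}$ is a surjective $p$-linear endomorphism of the finite-dimensional space $H$. It is therefore injective.

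For $n\geq1$, put $G_n=\Omega^1(\log E)(-nE)\subseteq\Omega^1$, and let $N_n$ be the image of $H^1(G_n)$ in $H$. Locally, $\cC$ maps the closed logarithmic forms onto all logarithmic forms, and $\cC(f^p\eta)=f\,\cC(\eta)$. Hence $\cC$ maps $Z^1\cap G_{pn}$ onto $G_n$, and right exactness gives $\varphi(N_n)\subseteq N_{pn}$. Choose $a$ with $\fm_P^aH=0$. For large $n$ we have $G_n\subseteq\fm_P^a\Omega^1$, so right exactness also gives $N_n\subseteq\fm_P^aH=0$. Since $\varphi$ is injective, it follows that $N_1=0$. As $\Omega^1/G_1=\bigoplus\Omega^1_{C_j}$, this says that the restriction map
\[
\rho\colon H\to\textstyle\bigoplus_jH^1(\Omega^1_{C_j})
\]
is injective.

Finally, the residue sequence yields an exact sequence
\[
\textstyle\bigoplus_iH^0(\cO_{C_i})\xrightarrow{\ \sigma\ }H\to H^1(\Omega^1(\log E))\to\bigoplus_iH^1(\cO_{C_i})=0,
\]
in which $\sigma$ sends the $i$-th basis vector to $c_1(C_i)$, up to sign. So $\pm\rho\sigma$ is the matrix $(C_i.C_j)$, which is invertible over $k$. Since $\rho$ is injective, $\sigma$ is surjective.
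\end{proof}

\begin{Theorem}\label{thm:lift}
Assume that all singularities of $X$ are good, and let $R$ be a local Artinian $k$-algebra with residue field $k$. Then every $R$-automorphism $g$ of $X_R$ lifts to $\Xt_R$.
\end{Theorem}

\begin{proof}
For $R=k$, this is the uniqueness of the minimal resolution. So we may assume that $g$ is the identity modulo $\fm_R$, and we use induction on the length of $R$. Choose $0\neq\tau\in\fm_R$ with $\tau\fm_R=0$, and let $h$ be a lift of $g$ over $R/(\tau)$. The curve $C_i$ has no non-trivial embedded deformations, so $h$ preserves its ideal.

Cover $\Xt$ by finitely many affine opens $V$ with \'etale coordinates $u_1,u_2$, such that every $C_i$ meeting $V$ is cut out by one of the $u_j$. Choose lifts $v_j\in\cO(V)\otimes R$ of the $h^*u_j$, taking $v_j$ to be a multiple of $u_j$ whenever $u_j$ cuts out some $C_i$. By \'etaleness, $h^*$ lifts to an $R$-algebra endomorphism $h_V$ of $\cO(V)\otimes R$ with $h_V(u_j)=v_j$. On $V\setminus E$, the maps $g^*$ and $h_V$ agree modulo $\tau$. Hence
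\[
g^*=h_V+\tau\theta_V
\]
for a vector field $\theta_V$ on $V\setminus E$. On an overlap, $\tau(\theta_V-\theta_{V'})=h_{V'}-h_V$ is regular and preserves the ideals of the $C_i$. So $\theta_V-\theta_{V'}$ is a section of $S:=\Omega^1(\log E)^\vee$. Thus, for a large multiple $Z$ of $E$, the polar parts of the $\theta_V$ glue to a global section of $S(Z)/S=S(Z)|_Z$.

Since $\omega_\Xt$ is trivial near each connected component of $E$, Serre duality on $Z$ gives
\[
H^0(Z,S(Z)|_Z)^\vee\cong H^1(Z,\Omega^1(\log E)|_Z).
\]
The right-hand side is a quotient of $H^0(X,R^1\pi_*\Omega^1(\log E))$, which is zero by Proposition \ref{prop:van}. Hence every $\theta_V$ is regular, and $g^*$ preserves $\cO(V)\otimes R$. So $g$ extends to an endomorphism of $\Xt_R$. Being the identity modulo $\fm_R$, it is an automorphism.
\end{proof}

\section{Equivariant RDP del Pezzo surfaces}

From now on, $X$ is again an RDP del Pezzo surface.

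\begin{proof}[Proof of Theorem \ref{thm:A}]
The action of $\Aut_\Xt$ on the anti-canonical ring defines a homomorphism $\Aut_\Xt\to\Aut_X$ of group schemes of finite type. It has trivial kernel because $\pi$ is birational, so it is a closed immersion, and it is bijective on $k$-points. If $p=0$, then $\Aut_X$ is reduced and we are done. If $p>0$, then Theorem \ref{thm:lift} shows that $\Aut_\Xt$ contains every infinitesimal neighborhood of every closed point of $\Aut_X$. So the two schemes are equal. Their tangent spaces at the identity are the spaces of global vector fields.
\end{proof}

\section{Non-equivariant RDP del Pezzo surfaces}

In this section, we prove Theorem \ref{thm:B}. The implication $(3)\Rightarrow(4)$ follows by taking tangent spaces. If (4) holds, then $\Aut_X$ is non-reduced, so $H^0(X,T_X)\neq0$, and Theorem \ref{thm:A} gives (1).

For $d\leq3$, the implication $(2)\Rightarrow(3)$ can be read off from the tables. Each row gives a derivation $D$ with $DF\in kF$ and a singular point $P$. In the rows without a star, $D$ moves $P$, so Lemma \ref{lem:move}(1) applies. In the three starred rows, Lemma \ref{lem:move}(2) applies, because the local equations at $P$ are
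\[
(x-yz)^2=(-y-z)^3+y^2z^2,\qquad w^2=(y+z)^3+y^2z^2,\qquad y^2=(x+s)^3+s^4x.
\]

It remains to treat $d\geq4$ and to prove $(1)\Rightarrow(2)$ for $d\leq3$. We will often use that the non-zero coefficients of monomials with linearly independent exponent vectors can be scaled to $1$.

\subsection{In degree at least $4$}

\begin{Proposition}
Assume that $p\neq2$, $d\geq4$, and $X$ contains a bad RDP. Then $X$ is determined by $d$ and its RDP configuration $\Gamma$, which are as in Table \ref{tab:high}. Moreover, $X$ has a vector field that does not lift to $\Xt$.
\end{Proposition}

\begin{proof}
The bad point has rank at most $5$, so it is $A_2$, $A_4$ or $A_5$, and $d\leq6$. In $D_5=\{\pm\epsilon_i\pm\epsilon_j\}$, a signed permutation takes any chain of $n\neq3$ roots to $\epsilon_1-\epsilon_2,\dots,\epsilon_n-\epsilon_{n+1}$. Up to the sign $-1$, signed permutations belong to the Weyl group. So $A_5$ does not occur, and subsystems of type $A_2$, or of type $A_4$, are all conjugate. The same clearly holds in $A_4$ and $A_2+A_1$. No root is orthogonal to $A_4$, and the roots orthogonal to $\alpha_1,\alpha_2$ are $\pm\alpha_0$ and, if $d=4$, also $\pm\alpha_4$. Hence, after applying an element of the Weyl group to the basis $(e_i)$, the set $\Delta$ of $(-2)$-curves is one of the following:
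\begin{enumerate}
\item[(a)] $\{\alpha_1,\dots,\alpha_{p-1}\}$, with $p=3$ or $(p,d)=(5,4)$;
\item[(b)] $\{\alpha_0,\alpha_1,\alpha_2\}$ or $\{\alpha_0,\alpha_1,\alpha_2,\alpha_4\}$, with $p=3$;
\item[(c)] $\{\alpha_0,\alpha_1,\alpha_2,\alpha_3\}$, with $(p,d)=(5,5)$.
\end{enumerate}
These correspond bijectively to the entries of Table \ref{tab:high}.

The new basis again comes from a morphism to $\bbP^2$. Indeed, $e_r$ is effective by Riemann--Roch. So $e_r=L+N$, where $L$ is an irreducible curve with $K_\Xt.L=-1$ and $N$ is a sum of $(-2)$-curves. As $e_r.\alpha_i\geq0$ for all $i$, we have $-1\leq L^2=-1-2e_r.N+N^2\leq-1+N^2$, whence $N=0$. Contract the $(-1)$-curve $e_r$ and repeat.

Since $\Xt$ has no curve of self-intersection less than $-2$, the blown-up points form a curvilinear subscheme $Z\subseteq\bbP^2$ of length $r$, and $\Xt$ is the minimal resolution of the blow-up of $Z$. The $\alpha_i\in\Delta$ with $i>0$ record which points are infinitely near. A line meets $Z$ in length at least $3$ exactly when its strict transform is $\alpha_0\in\Delta$. Let $P$ be the first point. A vector field on $\bbP^2$ which preserves the ideal of $Z$ lifts to the blow-up of $Z$, and so defines a vector field on $X$. If it does not vanish at $P$, then it is not regular on $\Xt$.

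In Case (a), add general points to $Z$ until it has length $5$. A conic through the result is smooth, as otherwise one of its lines would meet it in length at least $3$. So $Z$ is a divisor $pP+Z'$ on a smooth conic, where $Z'$ consists of at most two further distinct points. This is unique up to the group $\PGL_2$ of the conic. Its Lie algebra contains a vector field vanishing on $Z'$ but not at $P$. Like every vector field on the conic, it preserves the ideal of $pP$.

In Case (b), $Z$ is the union of the divisor $3P$ on a line and a scheme $Z'$ of length at most $2$ off that line. Moreover, $Z'$ lies on a line not through $P$. Choose coordinates in which the two lines are $y=0$ and $x=0$, and $P=[1:0:0]$. The substitutions $z\mapsto az+by$ show that $Z$ is determined by $d$ and $\Delta$. The vector field $x\pd_z$ preserves the ideal of $Z$ and moves $P$.

In Case (c), $Z$ has the ideal $(y-x^3,x^4)$ in suitable affine coordinates, so it is unique. Blowing up a general point of $X$ gives the surface of Case (a) with $p=5$. The vector field found there has a pole along a curve over the $A_4$-point, and it descends to $X$ with the same pole.
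\end{proof}

\subsection{In degree $3$}

\begin{Proposition}
If $p\neq2$, $d=3$, $H^0(X,T_X)\neq0$, and $X$ contains a bad RDP, then $X$ occurs in Table \ref{tab:cubic}.
\end{Proposition}

\begin{proof}
Let the bad point be $P=[0:0:0:1]$. It has type $E_6$ with $p=3$, or type $A_n$ with $n\geq2$.

\underline{If $P$ has type $E_6$}, then its tangent cone is a double plane, on which the cubic term is a cube. Absorbing multiples of $x^2$ into $w$, we get $F=wx^2+y^3+xg(y,z)$. The term $z^2$ occurs in $g$, since otherwise $F\in(x,y)^2$. Completing the square and scaling gives $g=z^2$ or $g=z^2-y^2$. These are the last two rows of the table, the second one in the coordinates $y\pm z$.

\underline{If $P$ has type $A_n$}, then its tangent cone is $xy=0$. Absorbing multiples of $xy$ into $w$, we get
\[
F=wxy+cz^3+(a_1xz^2+a_2x^2z+a_3x^3)+(b_1yz^2+b_2y^2z+b_3y^3).
\]
Put $f=F|_{y=0}$ and $g=F|_{x=0}$. The substitutions $z\mapsto z+\alpha x+\beta y$ translate the roots of $f$ and of $g$ independently. In the charts $x=1$ and $y=1$, one sees that an $m$-fold root gives a point of type $A_{m-1}$. This accounts for the column $\Gamma$ in the table.

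Suppose that $c=0$. As $F\notin(x,y)^2$, we may assume $a_1=1$. As $F$ is irreducible, there is a first non-zero $b_i$. For $w=1$ and $z$ a formal parameter, $F$ has a non-degenerate critical point in $(x,y)$, with $y=-z^2+\cdots$ and $x\in(z^{i+1})$. The critical value is $\pm b_iz^{i+3}+\cdots$, so $n=i+2$. Thus $(i,p)$ is $(2,5)$ or $(3,3)$. Translating $z$ removes $a_2$, and also $b_3$ if $i=2$. After scaling, we obtain the rows with $A_4$ and $A_5$.

Suppose now that $c=1$, so that $n=2$ and $p=3$. Make $z=0$ a root of maximal multiplicity of both $f$ and $g$. Then $a_3=b_3=0$. If $f$ or $g$ equals $z^3$, then scaling gives the row containing $2A_2$. Otherwise, the linear forms $l=a_1z-a_2x$ and $m=b_1z-b_2y$ are non-zero, and
\[
\pd_xF=wy+zl,\qquad \pd_yF=wx+zm,\qquad \pd_zF=-xl-ym,\qquad \pd_wF=xy.
\]
Let $DF=\lambda F$, where $D$ is not a multiple of the Euler derivation, and write $Dz=\varepsilon w+\gamma z+\delta x+\delta'y$. The terms involving $w$, taken modulo $xy$, give $Dx=\varepsilon m+\alpha x$ and $Dy=\varepsilon l+\beta y$ for some $\alpha,\beta\in k$. Setting $w=y=0$, and then $w=x=0$, we find
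\[
l\cdot\bigl(-\varepsilon b_1z^2+(\alpha-\gamma)xz-\delta x^2\bigr)=\lambda f,\qquad
m\cdot\bigl(-\varepsilon a_1z^2+(\beta-\gamma)yz-\delta'y^2\bigr)=\lambda g.
\]
If $\lambda\neq0$, then $l$ divides both $f$ and $\pd_zf=-xl$. So $f$ has a multiple root, that is, $a_2=0$. Likewise $b_2=0$, and we obtain the row $A_2+2A_1$. If $\lambda=0$, then $\alpha=\beta=\gamma$ and $\delta=\delta'=\varepsilon a_1=\varepsilon b_1=0$. Here $\varepsilon\neq0$, since otherwise $D$ would be $\gamma$ times the Euler derivation. So $a_1=b_1=0$, and we obtain the row $A_2$.
\end{proof}

\subsection{In degree at most $2$ and characteristic $5$ or $7$}\label{sec:57}

\begin{Proposition}
If $p\in\{5,7\}$, $d\leq2$, $H^0(X,T_X)\neq0$, and $X$ contains a bad RDP, then $X$ occurs in Table \ref{tab:57}.
\end{Proposition}

\begin{proof}
\underline{If $d=2$}, then the bad point has type $A_{p-1}$. This curve singularity is unibranch, so it occurs on an irreducible component of the quartic $F=0$. That rules out Case (b) of Proposition \ref{prop:normal}, where the quartic is a union of conics. It also shows that the exponents of the monomials of $F$ are not collinear. Otherwise, every component would be a line or a binomial curve of degree at most $4$, and these have only singularities of type $A_2$ and $E_6$.

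Up to permutations and affine transformations of $\bbF_p$, the weights in Case (a) are $(0,0,1)$, $(0,1,-1)$ or, if $p=7$, $(1,4,2)$. Sort the fifteen quartic monomials by weight. For $(0,0,1)$, every class is collinear. For $(0,1,-1)$, non-collinear classes occur only if $p=5$, and up to $y\leftrightarrow z$ they are $\{x^3y,xy^2z,z^4\}$ and $\{x^2y^2,y^3z,xz^3\}$. For $(1,4,2)$, there are six classes of size two and the class $\{x^3y,y^3z,z^3x\}$. Scaling and permuting the variables gives the three quartics in the table.

\underline{If $d=1$}, then $F=x^3+ax+b$, where $a,b\in k[s,t]$ are killed by $is\pd_s+jt\pd_t$. Here $i\neq j$, since $a$ and $b$ are not both zero. So the exponents of $s$ in $a$ are congruent modulo $p$, and so are those in $b$. Hence $a$ and $b$ are monomials, unless $p=5$ and, up to $s\leftrightarrow t$, we have $b=t(cs+c't)^5$ with $cc'\neq0$. In that case $j=0$ and $a\in kt^4$, and we take $cs+c't$ as the new $s$. Thus
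\[
a=\alpha s^mt^{4-m},\qquad b=\beta s^nt^{6-n}.
\]
If $\alpha\beta\neq0$, then both exponent vectors are orthogonal to $(i,j)$ modulo $p$, so $p\mid 3m-2n$.

We apply Tate's algorithm \cite{Ta} to the anti-canonical pencil. An $E_8$-point requires a zero of $b$ of order $5$ at which $a$ vanishes to order at least $4$. Up to $s\leftrightarrow t$, this means $(m,n)=(4,5)$, which forces $\alpha=0$ and gives the last row. An $A_{p-1}$-point gives a fiber of type $\mathrm{I}_p$, so the $j$-invariant is not constant. Hence $\alpha\beta\neq0$ and, up to $s\leftrightarrow t$, the number $3m-2n$ is a positive multiple of $p$. The solutions $(p,m,n)=(7,3,1)$, $(5,3,2)$, $(5,4,1)$ give the other three rows.
\end{proof}

\subsection{In degree at most $2$ and characteristic $3$}\label{sec:3}

\begin{Proposition}
If $p=3$, $d\leq2$, $H^0(X,T_X)\neq0$, and $X$ contains a bad RDP, then $X$ occurs in Table \ref{tab:d2} or Table \ref{tab:d1}.
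\end{Proposition}

\begin{proof}
A bad RDP has rank at least $2$. So an equation is \emph{excluded} as soon as it has good singularities of total rank at least $8-d$.

We will twice use the following normal form. Let $f(x,y)$ be a binary quartic which is non-zero modulo $\langle x^4,xy^3\rangle$, say $f\equiv ay^4+bx^2y^2+cx^3y$. The substitution $y\mapsto y+\gamma x$ replaces $c$ by $c+a\gamma^3-b\gamma$, so it can remove $c$ unless $a=b=0$. After scaling,
\begin{equation}\label{eq:binary}
f\equiv y^4+x^2y^2,\quad y^4,\quad x^2y^2\quad\text{or}\quad x^3y\qquad\text{modulo }\langle x^4,xy^3\rangle.
\end{equation}

\underline{If $d=2$}, then Proposition \ref{prop:normal} leaves three cases.

\smallskip\noindent
\emph{(i) Weights $(0,0,1)$.} As $F$ is reduced, it equals $f_4+f_1z^3$ or $z(f_3+cz^3)$, with forms $f_i(x,y)$ of degree $i$. In the first case, we may assume $f_1=x$. Translating $z$ changes $f_4$ by an arbitrary element of $\langle x^4,xy^3\rangle$, so \eqref{eq:binary} gives Rows 1 and 2. In the second case, $f_3$ is not a cube. We exclude $c=0$, which gives $D_4+3A_1$, and $f_3=x^2y$, which gives $D_5+A_1$. What remains is Row 3.

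\smallskip\noindent
\emph{(ii) Weights $(0,1,-1)$.} After a cyclic permutation of the variables, $F$ has weight $0$, so
\[
F=ax^4+bx^2yz+ey^2z^2+x(cy^3+c'z^3).
\]
If $cc'\neq0$, then $(b,e)\neq(0,0)$ as $F$ is reduced, and scaling gives Rows 4 and 5. The case $c=c'=0$ is excluded by $A_3$-points over $[0:1:0]$ and $[0:0:1]$. So let $c=1$ and $c'=0$. The case $e=0$ is excluded by a $D_6$-point over $[0:0:1]$, so let $e=1$. If $a=b^2$, then $F=(yz-bx^2)^2+xy^3$ with $b\neq0$, which is excluded by an $A_6$-point over $[0:0:1]$. What remains is Row 6.

\smallskip\noindent
\emph{(iii) $F=aq^2+bqz^2+z\ell^3$ with $q=xz+y^2$.} If $a\neq0$, we make $(a,b)=(1,0)$ by $x\mapsto x+\delta z$. Otherwise, we may assume $(a,b)=(0,1)$. The substitutions $(x,y)\mapsto(x+\gamma y-\gamma^2z,\,y+\gamma z)$ fix $q$ and $z$. Together with scalings, they reduce $\ell$ to $x+cz$, $y$ or $z$. For $a=1$, these give Row 8, Row 7, and $q^2+z^4$, which is excluded by an $A_7$-point. For $a=0$, the first gives Row 9 once we remove $z^4$ by $x\mapsto x+\delta z$. The second is excluded, because at $[1:0:0]$ it is Artin's equation $z^3+zy^3+z^2y^2$ of $E_7^1$. The third is not reduced.

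\smallskip
\underline{If $d=1$}, then $(i,j)$ is $(1,1)$, $(1,-1)$ or $(0,1)$, up to sign and $s\leftrightarrow t$.

\smallskip\noindent
\emph{(i) $(i,j)=(1,1)$.} Here $F=x^3+g(s,t)$. Translating $x$ changes $g$ by an arbitrary cube, and $g$ itself is not a cube. By Euler's relation $s\pd_sg=-t\pd_tg$, the two partial derivatives have a common zero, which we move to $s=0$. Then $g$ has no term $st^5$, so $g\equiv s^2f(s,t)$ modulo cubes. Now \eqref{eq:binary} gives Row 1.

\smallskip\noindent
\emph{(ii) $(i,j)=(1,-1)$.} Here
\[
F=x^3+\alpha stx^2+\beta s^2t^2x+\gamma s^3t^3+cs^6+c't^6,
\]
and by (i) we may assume $(\alpha,\beta)\neq(0,0)$. The case $c=c'=0$ is excluded by two $D_4$-points, so let $c'\neq0$. Translating $x$ by a multiple of $st$ removes $\beta$ if $\alpha\neq0$, and removes $\gamma$ if $\alpha=0$. Scaling gives Rows 2 and 3, or $x^3+stx^2+t^6$, which is excluded by a $D_7$-point.

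\smallskip\noindent
\emph{(iii) $(i,j)=(0,1)$.} Here $F\in k[s,t^3,x]$, so
\[
F=x^3+\alpha s^2x^2+s\ell^3x+m^3
\]
with a linear form $\ell(s,t)$, a quadratic form $m(s,t)$, and $\alpha\in\{0,1\}$ after scaling. This shape is preserved by translating $t$ by multiples of $s$, and $x$ by multiples of $s^2$.

Assume first that $\ell\notin ks$, so that we can take $\ell=t$. If $\alpha=1$, then $F(1,t,t^3)$ is the cube of $\psi(t)=t^3-t^2+m(1,t)$. The substitution $(t,x)\mapsto(t+us,\,x+u^3s^2)$ preserves $\alpha$ and $\ell$, and replaces $\psi(t)$ by $\psi(t+u)$. Make $0$ a root of $\psi$ of maximal multiplicity. Then $m=ast+bt^2$ and $\psi=t(t^2+(b-1)t+a)$, where $a=0$ or $a\neq(b-1)^2$. This is Row 4. If $\alpha=0$, we remove $s^6$ by translating $x$, and scaling gives Rows 7 and 8.

Assume now that $\ell\in ks$. Then $m\notin ks^2$, since $F$ involves $t$. If $\alpha=1$, we remove $\ell$ by translating $x$, and then move a root of $m$ to $t=0$. This gives Rows 5 and 6. If $\alpha=0$, then by (i) we may assume $\ell=s$. Translating $t$ and then $x$ reduces $m$ to a multiple of $t^2$ or $st$. This gives Rows 9 and 10.
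\end{proof}

This completes the proof of Theorem \ref{thm:B}.

\clearpage
\section*{Appendix: Classification tables}

The polynomial $F$ is as in Section \ref{sec:prelim}, and parameters range over $k$ unless restricted. For $d\leq2$, the derivation $D$ kills the last coordinate, and $P$ is given as a point $[x:y:z]$ or $[s:t:x]$ of the branch curve. By the Jacobian criterion, all equations define surfaces with isolated singularities, and in no case is $P$ the vertex of a cone over an elliptic curve. So they are RDP del Pezzo surfaces by \cite[Theorem 2.2]{HW}.

The column $\Gamma$ has one entry for each row of the tables of \cite{MS2}. For $d\leq2$, these labels are quoted from there and play no role in our proofs. We have merged rows that differ only in the values of the parameters, and otherwise the equations agree up to renaming variables and Remark \ref{rem:corr}. For $d\geq3$, each surface is determined by $(p,d,\Gamma)$, except in the family $2A_2$, whose equation is that of \cite{MS2}.

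\renewcommand{\arraystretch}{1.25}

\begin{table}[h!]\small
\[
\begin{array}{|c|c||l|}\hline
p&d&\Gamma\\\hline\hline
5&5\text{ or }4&A_4\\\hline
3&6\text{ or }5&A_2;\ \ A_2+A_1\\\hline
3&4&A_2;\ \ A_2+A_1;\ \ A_2+2A_1\\\hline
\end{array}
\]
\caption{Degree at least $4$}\label{tab:high}
\end{table}

\begin{table}[h!]\small
\[
\begin{array}{|c||l|l|l|}\hline
p&F&D&\Gamma\\\hline\hline
5&wxy+y^2z+xz^2+bx^3,\ \ b=1,0&w\pd_z-y\pd_x-2z\pd_y+3bx\pd_w&A_4;\ A_4+A_1\\\hline\hline
3&wxy+z^3+z(x^2+y^2)&w\pd_z-y\pd_x-x\pd_y+z\pd_w&A_2\\\hline
3&wxy+z^3+z^2(x+y)&w\pd_z+(z-x)\pd_x+(z-y)\pd_y+w\pd_w&A_2+2A_1\\\hline
3&wxy+z^3+axz^2+bx^2z\ \text{ with}&w\pd_z+(az-bx)\pd_y&\\
&\quad b=1,\ a^2\neq1,\ \text{ or}&&2A_2\\
&\quad b=0,\ a=1,0&&2A_2+A_1;\ 3A_2\\\hline
3&wxy+y^3+xz^2+bx^3,\ \ b=1,0&w\pd_z+z\pd_y&A_5;\ A_5+A_1\\\hline
3&wx^2+y^3+xz^2&w\pd_y&E_6^0\\\hline
3&wx^2+y^3+z^3+xyz&y\pd_y-z\pd_z\quad(*)&E_6^1\\\hline
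\end{array}
\]
\caption{Degree $3$, where always $P=[0:0:0:1]$}\label{tab:cubic}
\end{table}

\begin{table}[h!]\small
\[
\begin{array}{|c|c||l|l|l|l|}\hline
p&d&F&D&P&\Gamma\\\hline\hline
7&2&x^3y+y^3z+z^3x&x\pd_x+4y\pd_y+2z\pd_z&[1:2:4]&A_6\\\hline
7&1&x^3+s^3tx+st^5&s\pd_s+4t\pd_t&[1:4:1]&A_6+A_1\\\hline\hline
5&2&x^4+xy^2z+yz^3&y\pd_y+3z\pd_z&[3:1:2]&A_4+A_1\\\hline
5&2&xy^3+yz^3+x^2z^2&2x\pd_x+y\pd_y+3z\pd_z&[2:1:4]&A_4+A_2\\\hline
5&1&x^3+s^3tx+s^2t^4&s\pd_s+2t\pd_t&[1:3:2]&A_4+A_2+A_1\\\hline
5&1&x^3+t^4x+s^5t&t\pd_s&[u:1:-u],\ u^2=3&2A_4\\\hline
5&1&x^3+s^5t&t\pd_s&[0:1:0]&E_8^0\\\hline
\end{array}
\]
\caption{Degree at most $2$ in characteristics $5$ and $7$}\label{tab:57}
\end{table}

\begin{table}[h!]\footnotesize
\[
\begin{array}{|c||l|l|l|l|}\hline
&F&D&P&\Gamma\\\hline\hline
1&xz^3+f,\ \ f=y^4+x^2y^2,\ y^4,\ x^2y^2&x\pd_z&[1:0:0]&3A_2;\ E_6^0;\ A_5+A_2\\\hline
2&xz^3+x^3y&y\pd_z&[0:1:0]&E_7^0\\\hline
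3&z(xy(x+y)+z^3)&x\pd_x+y\pd_y&[1:1:1]&A_2+3A_1\\\hline
4&ax^4+bx^2yz+ey^2z^2+x(y^3+z^3)\ \text{ with}&y\pd_y-z\pd_z&\text{any point with}&\\
&\quad a=1,\ (b,e)\neq(0,0),\ \text{ or}&&bx^2=eyz&2A_2;\ A_5;\ A_5\\
&\quad a=0,\ e=1,\ b\neq0,\ \text{ or}&&\text{and }\pd_xF=0&2A_2+A_1;\ A_5+A_1\\
&\quad a=e=0,\ b=1&&&A_5+A_1\\\hline
5&y^2z^2+x(y^3+z^3)&y\pd_y-z\pd_z\ (*)&[1:0:0]&E_6^1\\\hline
6&ax^4+bx^2yz+y^2z^2+xy^3\ \text{ with}&y\pd_y-z\pd_z&[1:u:b/u],&A_2+A_3;\\
&\quad a=1,\ b^2\neq1,\ \text{ or }\ a=0,\ b=1&&u^3=b^2-a&A_2+A_3+A_1\\\hline
7&(xz+y^2)^2+y^3z&y\pd_x+z\pd_y&[0:0:1]&A_2+A_4\\\hline
8&(xz+y^2)^2+x^3z+a^6z^4&y\pd_x+z\pd_y&[-a^2:a:1]&2A_2;\ A_5\\\hline
9&(xz+y^2)z^2+x^3z&y\pd_x+z\pd_y&[0:1:0]&A_5\\\hline
\end{array}
\]
\caption{Degree $2$ in characteristic $3$}\label{tab:d2}
\end{table}

\begin{table}[h!]\footnotesize
\[
\begin{array}{|c||l|l|l|l|}\hline
&F&D&P&\Gamma\\\hline\hline
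1&x^3+g,\ \ g=s^4t^2+s^2t^4,\ s^4t^2,\ s^5t&t^2\pd_x&[0:1:0]&4A_2;\ E_6^0+A_2;\ E_8^0\\\hline
2&x^3+stx^2+a^3s^6+b^3s^3t^3+t^6&s\pd_s-t\pd_t&[1:u:0],\ u\neq0,&2A_2;\ A_5;\ A_2+D_4\\
&\quad\text{with }(a,b)\neq(0,0)&&u^2+bu+a=0&\\\hline
3&x^3+s^2t^2x+a^3s^6+t^6&s\pd_s-t\pd_t&[0:1:-1]&2A_2;\ A_2+D_4\\\hline
4&x^3+s^2x^2+st^3x+a^3s^3t^3+b^3t^6&s\pd_t&[1:0:0]&3A_2;\ 3A_2+A_1;\ A_5+A_2;\\
&\quad\text{with }a=0\text{ or }a\neq(b-1)^2&&&A_5+A_2+A_1;\ A_8\\\hline
5&x^3+s^2x^2+a^3s^3t^3+t^6&s\pd_t&[1:0:0]&3A_2;\ A_5+A_2\\\hline
6&x^3+s^2x^2+s^3t^3&s\pd_t&[1:0:0]&E_6^1+A_2\\\hline
7&x^3+st^3x+as^3t^3+t^6&s\pd_t&[1:0:0]&E_6^0;\ E_7^0\\\hline
8&x^3+st^3x+as^3t^3,\ \ a=1,0&s\pd_t&[1:0:0]&E_6^0+A_1;\ E_7^0+A_1\\\hline
9&x^3+s^4x+t^6&t\pd_t&[0:1:-1]&E_6^0\\\hline
10&x^3+s^4x+s^3t^3&t\pd_t\ (*)&[0:1:0]&E_8^1\\\hline
\end{array}
\]
\caption{Degree $1$ in characteristic $3$}\label{tab:d1}
\end{table}

\clearpage
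\end{document}
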